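# Hermitian squares and the topological complexity of manifolds with abelian fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cohen and Vandembroucq on non-maximal topological complexity of closed manifolds with abelian fundamental group. We model lens spaces by complex polynomials, so that inversion in the group becomes complex conjugation. The obstruction is then a Hermitian square $c\bar c$, and its symmetry replaces the case-by-case homology calculations. The same proof covers more groups, and in each dimension $n\ge4$ the resulting list of groups is complete.

## 1. Introduction

Topological complexity $\mathrm{TC}$ and Lusternik–Schnirelmann category $\mathrm{cat}$ are normalized to vanish on a point. Let $M$ be a closed connected $n$-manifold with $n\ge2$, and let $C_\Delta(M)=(M\times M)/\Delta(M)$. Both $\mathrm{TC}(M)$ and $\mathrm{cat}(C_\Delta(M))$ are at most $2n$.

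### Previous results

Costa and Farber [CF] characterized the equality $\mathrm{TC}=2n$ by a cohomology class and treated the fundamental groups $\mathbb Z_2$ and $\mathbb Z_3$. Dranishnikov [D] showed that $\mathrm{cat}(C_\Delta)$ is not maximal for non-orientable surfaces. Cohen and Vandembroucq then proved the following.

**Theorem ([CV]).** *Suppose that $M$ is non-orientable, or that $H_1(M)$ is one of the following groups, where $p$ is a prime:*

- *(a) $\mathbb Z^r$, with $n$ odd or $r<2n$;*
- *(b) $\mathbb Z^r\times\mathbb Z_{p^a}$, with $r<n$ if $n$ is odd and $r\le n$ if $n$ is even;*
- *(c) $\mathbb Z^r\times\mathbb Z_{p^a}\times\mathbb Z_{p^b}$, with $r\le1$;*
- *(d) $\mathbb Z_{p^a}\times\mathbb Z_{p^b}\times\mathbb Z_{p^c}$;*
- *(e) $\mathbb Z^r\times(\mathbb Z_2)^t$, with $n$ odd or $r<2n$.*

*Then $\mathrm{cat}(C_\Delta(M))<2n$. If moreover $\pi_1(M)$ is abelian, then $\mathrm{TC}(M)<2n$.*

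To my knowledge, [CV] contains the only proof of the full statement. It computes the inversion map on free resolutions of cyclic groups and then treats the families in five separate propositions. Cases (c) and (d) use explicit generators for the Tor terms of iterated Künneth formulas, separately in even and odd degrees. The later paper [CCGHV] extends some cases to higher topological complexity, using the same chain formulas.

### What is new

Call a pair $(G,n)$ **admissible** if there is a decomposition
$$G\cong\mathbb Z^r\times\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_s}\times(\mathbb Z_2)^t\qquad(r,s,t\ge0,\ q_i\ge2)$$
satisfying one of the following conditions:

- (i) $r+s\le3$;
- (ii) $s=0$, and either $n$ is odd or $r<2n$;
- (iii) $s=1$ and $r\le4\lfloor n/4\rfloor+2$.

**Theorem 1.** *Let $M$ be a closed connected $n$-manifold, $n\ge2$. Suppose that $M$ is non-orientable or that $(H_1(M),n)$ is admissible. Then $\mathrm{cat}(C_\Delta(M))<2n$. If moreover $\pi_1(M)$ is abelian, then $\mathrm{TC}(M)<2n$.*

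This contains the theorem of [CV]. Cases (c) and (d) fall under (i), and cases (a) and (e) under (ii). Case (b) says $r\le2\lfloor n/2\rfloor$, which implies (iii). Theorem 1 also allows any number of extra factors $\mathbb Z_2$ in every case, and it raises the bound in (b) by two when $n\equiv0,1\pmod4$.

The main contribution is the proof. As in [D, CV], one has to show that a certain Pontryagin product vanishes. In [CV], inversion acts on the chains of $\mathbb Z_q$ by powers of $q-1$. We realize it by complex conjugation, which is an involution on chains and acts on each cell by a sign. The product becomes $z=c\bar c$, and the identity $\bar z=(-1)^nz$ can be read cell by cell. It says that in every cell of $z$, the number of odd-dimensional factors is a multiple of four. Conditions (i)–(iii) then follow by counting factors. No homology generators are needed, and neither the primes nor the exponents in the $q_i$ play a role.

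The last section, which is not needed for Theorem 1, shows that this count gives the exact answer.

**Theorem 2.** *Let $G$ be a finitely generated abelian group and let $n\ge4$. If $(G,n)$ is not admissible, there is a closed orientable smooth $n$-manifold $M$ with $\pi_1(M)\cong G$ and $\mathrm{TC}(M)=\mathrm{cat}(C_\Delta(M))=2n$.*

### Results used

Apart from textbook algebraic topology, Theorem 1 uses only the two general obstruction-theoretic results from which [CV] also starts.

Let $X$ be a connected CW complex with fundamental group $\pi$, and let $I(\pi)\subset\mathbb Z[\pi]$ be the augmentation ideal. The *Berstein–Schwarz class* $\mathfrak b_X\in H^1(X;I(\pi))$ is given by the crossed homomorphism $g\mapsto g-1$. The *Costa–Farber class* $\mathfrak v_X\in H^1(X\times X;I(\pi))$ is given by $(g,h)\mapsto gh^{-1}-1$, where $(g,h)$ acts on $I(\pi)$ by $x\mapsto gxh^{-1}$. Powers of these classes have coefficients in tensor powers of $I(\pi)$.

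- **(CF)** If $\dim X=n\ge2$, then $\mathrm{TC}(X)<2n$ if and only if $\mathfrak v_X^{2n}=0$ [CF, Theorem 7].
- **(BS)** If $\dim X=d\ge2$, then $\mathrm{cat}(X)<d$ if and only if $\mathfrak b_X^{d}=0$ (Berstein and Schwarz; see [DR]).

These apply to $M$ and $C_\Delta(M)$, which have the homotopy types of CW complexes of dimensions $n$ and $2n$.

## 2. Lens spaces as spaces of polynomials

For $q\ge2$, let $L_q$ be the space of nonzero complex polynomials in one variable, modulo multiplication by positive reals and by $q$-th roots of unity. This is the infinite lens space $S^\infty/\mathbb Z_q=K(\mathbb Z_q,1)$. Its standard open cells [H, Example 2.43] are
$$\begin{aligned}
e_{2k}&=\{[P]: P\text{ monic of degree }k\}\cong\mathbb C^k,\\
e_{2k+1}&=\{[e^{i\theta}P]: P\text{ monic of degree }k,\ 0<\theta<2\pi/q\}\cong(0,2\pi/q)\times\mathbb C^k .
\end{aligned}$$
The cellular boundaries are $\partial e_{2k}=\pm q\,e_{2k-1}$ for $k\geq 1$, and $\partial e_{2k+1}=0$. For the group $\mathbb Z$ we use the unit circle $S^1\subset\mathbb C$, with two cells $e_0=\{1\}$ and $e_1$.

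Ordinary multiplication makes each of these spaces a commutative topological monoid; this is classical [H, §3.C]. Complex conjugation of coefficients is an involution of the monoid.

**Conjugation** conjugates the $k$ complex coordinates of a cell, and reverses the interval if there is one. So it maps $e_i$ to itself with degree $(-1)^{\lceil i/2\rceil}$.

**Multiplication** adds degrees and multiplies leading coefficients. So it maps $e_i\times e_j$ into $e_{i+j}$ unless $i$ and $j$ are both odd, in which case it maps into the $(i+j-1)$-skeleton. It is therefore cellular. On cellular chains, $e_ie_j$ is a multiple of $e_{i+j}$, and is zero if $i$ and $j$ are both odd. Moreover $e_{2k}e_{2k}=\pm\binom{2k}{k}e_{4k}$. Indeed, the map is holomorphic, and a generic monic polynomial of degree $2k$ has $\binom{2k}{k}$ ordered factorizations into two monic polynomials of degree $k$. We need only that this number is even for $k>0$.

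Given a finitely generated abelian group $G$, written as a product of cyclic groups, let $K=K(G,1)$ be the corresponding product of circles and lens spaces. Multiply and conjugate coordinatewise. The integral cellular chains $C=C_*(K)$ then form a graded-commutative ring, the tensor product of the rings of the factors, and conjugation is a ring automorphism. (This is the classical chain algebra of [B, V.5]. Similar multiplicative cell structures appear in [KS].)

A cell of $K$ is a product $\sigma=e_{i_1}\times\dots\times e_{i_d}$. Its **weight** $w(\sigma)$ is the number of odd indices $i_k$. The indices in lens space factors are its *lens indices*. A cell *occurs* in a chain if its coefficient is nonzero. We use four facts about cells $\sigma,\tau$.

- **(F1)** $\bar\sigma=(-1)^{(\dim\sigma+w(\sigma))/2}\,\sigma$.
- **(F2)** If $\sigma$ and $\tau$ have odd indices in a common factor, then $\sigma\tau=0$. Otherwise $\sigma\tau$ is a multiple of a cell of weight $w(\sigma)+w(\tau)$.
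- **(F3)** If $\dim\sigma>0$, then $\sigma^2\in2C$.
- **(F4)** If $\sigma$ occurs in an integral cycle, then either all its lens indices are zero or one of them is odd.

The first three follow factor by factor from the discussion above. For (F4), suppose that all lens indices of $\sigma$ are even and one is positive. Lower that index by one to get a cell $\sigma'$ with exactly one odd lens index. Each term in the boundary of a cell arises by lowering an even lens index by one. Hence $\sigma'$ occurs in $\partial\sigma$ and in the boundary of no other cell, so $\sigma$ cannot occur in a cycle.

## 3. Hermitian squares

**Lemma 3.** *Let $c\in C_n$ be any chain, $n\ge1$, and let $z=c\bar c$. Then every cell occurring in $z$ has weight divisible by $4$, and $z\in2C$.*

*Proof.* We have $\bar z=\bar c\,c=(-1)^nz$. By (F1), conjugation multiplies a $2n$-cell of weight $w$ by $(-1)^{n+w/2}$. So $w/2$ is even for every cell occurring in $z$.

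Modulo $2$, the ring $C$ is commutative and conjugation is the identity. Writing $c=\sum a_\sigma\sigma$, we get $z\equiv c^2\equiv\sum a_\sigma^2\sigma^2\equiv0$ by (F3). ∎

**Proposition 4.** *Let $(G,n)$ be admissible, and build $K$ from a decomposition satisfying (i), (ii) or (iii). Then $c\bar c$ is a boundary for every cycle $c\in C_n$.*

*Proof.* First let $t=0$. We show that $z=c\bar c$ is zero as a chain. Suppose that a cell of weight $w$ occurs in $z$. By (F1), it occurs in $\sigma\tau$ for some cells $\sigma,\tau$ occurring in $c$. By (F2), $w=w(\sigma)+w(\tau)$, and both summands are positive by (F4). By Lemma 3, $w$ is a positive multiple of $4$. Also $w\le r+s$, the number of factors of $K$.

- Thus $r+s\ge4$, which excludes (i).
- If $s=0$, weight equals dimension, so $w=2n$. Then $n$ is even and $r\ge2n$, which excludes (ii).
- If $s=1$, the lens indices of $\sigma$ and $\tau$ are not both odd, by (F2). By (F4) one of them is zero, and that cell has weight $n$. Hence $w>n$, so $r+1\ge w\ge4\lfloor n/4\rfloor+4$, which excludes (iii).

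This contradiction shows that $z=0$.

For general $t$, write $K=K'\times(L_2)^t$ and let $p\colon K\to K'$ be the projection. It is cellular and respects multiplication and conjugation, so $p_\#z=0$ by the case just proved. By Lemma 3, $z=2u$ for some chain $u$. Since chain groups are torsion-free, $u$ is a cycle and $p_\#u=0$. The reduced homology of $L_2=\mathbb{RP}^\infty$ is killed by $2$, so by the split Künneth formula the same holds for the kernel of $p_*\colon H_*(K)\to H_*(K')$. Hence $[z]=2[u]=0$. ∎

## 4. Proof of Theorem 1

The reduction in Steps 2–4 is due to [D] and [CV], and the use of exponent $2$ in the non-orientable case is also from [CV]. We give the arguments in full.

Put $\pi=\pi_1(M)$ and $G=H_1(M)$, and let $K$ be as in Section 2. If $M$ is orientable, use a decomposition satisfying (i), (ii) or (iii). Choose $\gamma\colon M\to K$ inducing the abelianization $\alpha\colon\pi\to G$, and define
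$$f\colon M\times M\to K,\qquad f(x,y)=\gamma(x)\,\overline{\gamma(y)} .$$
Multiplication in $K$ induces the group law on $\pi_1(K)=G$. Conjugation induces inversion, since it reverses every $1$-cell. So $f$ induces the surjection $(g,h)\mapsto\alpha(gh^{-1})$ on fundamental groups.

The orientation character of $M$ factors through a homomorphism $\omega\colon G\to\{\pm1\}$, which defines a local system $\mathbb Z^\omega$ on $K$. Since $\omega(gh^{-1})=\omega(g)\omega(h)$, its pullback under $f$ is the orientation system of $M\times M$. Set
$$\zeta=f_*[M\times M]\in H_{2n}(K;\mathbb Z^\omega).$$

**Step 1: $\zeta=0$.** If $M$ is orientable, let $c$ be a cellular cycle representing $\gamma_*[M]$. Then $\zeta=[c\bar c]$, which vanishes by Proposition 4.

If $M$ is non-orientable, choose an integral chain $c$ whose reduction mod $2$ represents the image of the mod $2$ fundamental class of $M$. The reduction of $\zeta$ mod $2$ is represented by $c\bar c$ mod $2$, which is zero by Lemma 3. The coefficient sequence $0\to\mathbb Z^\omega\xrightarrow{2}\mathbb Z^\omega\to\mathbb Z_2\to0$ then gives $\zeta\in2H_{2n}(K;\mathbb Z^\omega)$.

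Now pick $g\in G$ with $\omega(g)=-1$. The element $g-1$ annihilates $\mathbb Z$, and $g+1$ annihilates $\mathbb Z^\omega$. As $\mathbb Z[G]$ is commutative, both annihilate
$$H_*(K;\mathbb Z^\omega)=\operatorname{Tor}^{\mathbb Z[G]}_*(\mathbb Z,\mathbb Z^\omega).$$
So does their difference $2$, and hence $\zeta=0$.

**Step 2: $f^*\mathfrak b_K^{2n}=0$.** By naturality of the cap product,
$$f_*\bigl([M\times M]\cap f^*\mathfrak b_K^{2n}\bigr)=\zeta\cap\mathfrak b_K^{2n}=0 .$$
Here $f_*$ is the map on $H_0$ with local coefficients, that is, on coinvariants. It is an isomorphism because $f$ is surjective on fundamental groups. Poincaré duality now gives $f^*\mathfrak b_K^{2n}=0$.

**Step 3: topological complexity.** If $\pi$ is abelian, then $\pi=G$, and $f^*\mathfrak b_K=\mathfrak v_M$ by the definitions of the two classes. So $\mathfrak v_M^{2n}=0$, and (CF) gives $\mathrm{TC}(M)<2n$.

**Step 4: the cofibre.** Let $\kappa\colon M\times M\to Q=C_\Delta(M)$ be the quotient map. By van Kampen's theorem, $\pi_1(Q)$ is the quotient of $\pi\times\pi$ by the normal closure of the diagonal. The two factors commute and have the same image in this quotient, so the quotient is abelian. It is therefore identified with $G$ by $(g,h)\mapsto\alpha(gh^{-1})$. Thus $\kappa^*\mathfrak b_Q=f^*\mathfrak b_K$, and $\kappa^*\mathfrak b_Q^{2n}=0$.

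Since $2n-1>n$, the group $H^{2n-1}(M)$ vanishes for all coefficients. The exact sequence of the pair $(M\times M,\Delta(M))$ shows that $\kappa^*$ is injective in degree $2n$. So $\mathfrak b_Q^{2n}=0$, and (BS) gives $\mathrm{cat}(Q)<2n$. ∎

## 5. Proof of Theorem 2

We use the connected sum and surgery construction from the examples of [CV]. We also use the universality of the Berstein–Schwarz class [DR]: for every $G$-module $A$, each class in $H^k(K;A)$ is the image of $\mathfrak b_K^k$ under a module homomorphism $I(G)^{\otimes k}\to A$.

Using invariant factors, write
$$G=\mathbb Z^r\times\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_s}\times(\mathbb Z_2)^t,\qquad 2<q_1\mid q_2\mid\dots\mid q_s,$$
and let $K=K'\times(L_2)^t$ as before. Conditions (i)–(iii) all fail for this decomposition. We choose two $n$-cells $\sigma,\tau$ of $K'$ as follows.

- If $s=0$, then $n$ is even and $r\ge2n$. Let $\sigma$ and $\tau$ have index $1$ in disjoint sets of $n$ circles.
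- If $s=1$, put $k=4\lfloor n/4\rfloor+3-n\in\{0,1,2,3\}$. Then $r\ge n+k$, and $n-k$ is positive and odd. Let $\sigma$ have index $1$ in $n$ circles. Let $\tau$ have index $1$ in $k$ other circles and lens index $n-k$.
- If $s\ge2$, then $r+s\ge4$. Choose four factors, the first two being lens spaces. In them, use the indices $(n-1,0,1,0)$ and $(0,n-1,0,1)$ if $n$ is even, and $(n,0,0,0)$ and $(0,n-2,1,1)$ if $n$ is odd.

All other indices are zero. In each case every nonzero index is odd, the two cells use disjoint sets of factors, and $4$ divides $w(\sigma)+w(\tau)$.

It follows that $c=\sigma+\tau$ is a cycle, that $\sigma^2=\tau^2=0$, and that $\sigma\bar\tau=\pm\rho$ for a cell $\rho$ of weight divisible by $4$. By (F1),
$$\tau\bar\sigma=(-1)^n\,\overline{\sigma\bar\tau}=\sigma\bar\tau,\qquad\text{so}\qquad c\bar c=\pm2\rho .$$
Every boundary in $C_*(K')$ is zero if $s=0$, and is divisible by $q_1>2$ otherwise. Since $K'$ is a retract of $K$, we get $[c\bar c]\ne0$ in $H_{2n}(K)$.

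The closures of $\sigma$ and $\tau$ are products of circles and odd-dimensional lens spaces, hence closed orientable smooth $n$-manifolds. Form their connected sum, and add summands $S^1\times S^{n-1}$ mapped onto loops generating $G$. This gives an oriented manifold $N$ and a map $N\to K$ that is surjective on fundamental groups and sends $[N]$ to $[c]$.

The kernel of $\pi_1(N)\to G$ is normally generated by finitely many elements. As $n\ge4$ and $N$ is orientable, we can kill it by surgery on embedded circles, and the map to $K$ extends over the trace of the surgery. We obtain an oriented manifold $M$ and a map $\gamma\colon M\to K$ that is an isomorphism on fundamental groups and satisfies $\gamma_*[M]=[c]$.

In the notation of Section 4, $\zeta=[c\bar c]\ne0$. Hence some $u\in H^{2n}(K;\mathbb Q/\mathbb Z)$ pairs nontrivially with $\zeta$, and so $f^*u\ne0$. By universality, $f^*\mathfrak b_K^{2n}\ne0$. As in Steps 3 and 4, this class equals both $\mathfrak v_M^{2n}$ and $\kappa^*\mathfrak b_Q^{2n}$. Now (CF) and (BS) give $\mathrm{TC}(M)=\mathrm{cat}(C_\Delta(M))=2n$. ∎

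## References

[B] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CCGHV] N. Cadavid-Aguilar, D. Cohen, J. González, S. Hughes and L. Vandembroucq, *On the higher topological complexity of manifolds with abelian fundamental group*, J. Appl. Comput. Topol.; arXiv:2506.06229.

[CF] A. Costa and M. Farber, *Motion planning in spaces with small fundamental groups*, Commun. Contemp. Math. 12 (2010), 107–119; arXiv:0806.4113.

[CV] D. C. Cohen and L. Vandembroucq, *On the topological complexity of manifolds with abelian fundamental group*, Forum Math. 33 (2021); arXiv:2104.09466.

[D] A. Dranishnikov, *The topological complexity and the homotopy cofiber of the diagonal map for non-orientable surfaces*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1506.06291.

[DR] A. Dranishnikov and Yu. Rudyak, *On the Berstein–Švarc theorem in dimension 2*, Math. Proc. Cambridge Philos. Soc. 146 (2009), 407–413; arXiv:0712.2087.

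[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[KS] S. Kallel and P. Salvatore, *Symmetric products of two dimensional complexes*, arXiv:math/0510176.
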